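\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ee{{\varepsilon}}
\def\SL{\mathrm{SL}}
\def\F{{\mathcal F}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{A converse to Manin's Periods Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that Manin's Periods Theorem, with its control of denominators, characterizes the critical values of the $L$-function of a cusp form. At any other integer, and for any finite list of proposed periods, almost every twisted value of conductor $q$ either lies outside their rational span or requires coefficients with at least $q^{2-\ee}$ digits. For Hecke eigenforms, the twisted values at a non-integer, and the twisted derivatives at any point, span spaces of infinite dimension.
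\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\G$ be a subgroup of finite index in $\SL_2(\Z)$ and let $S_k(\G)$ be its space of cusp forms of weight $k\gqs 1$. For $f\in S_k(\G)$ and $\mu\in\Q$, the twisted $L$-function
\begin{equation}\label{lstar}
L^*(f,s;\mu):=\int_0^\infty f(\mu+iy)\,y^{s-1}\,dy
\end{equation}
is entire in $s$. The integers $1\lqs s\lqs k-1$ are called critical. Write $\mathcal B_k$ for the set of normalized Hecke eigenforms in $S_k(\SL_2(\Z))$. For $f=\sum a_f(n)e^{2\pi inz}\in\mathcal B_k$ and $\operatorname{Re}(s)$ large,
$$
L^*(f,s;\mu)=(2\pi)^{-s}\G(s)\sum_{n=1}^\infty \frac{a_f(n)e^{2\pi i n\mu}}{n^s}.
$$
The twists of $L(f,s)$ by Dirichlet characters are finite linear combinations of these series. Let $K_f$ be the number field generated by the $a_f(n)$ and $\mathcal O_f$ its ring of integers. The twisted form of the Periods Theorem reads as follows.

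\begin{theorem} \cite{Ma} \label{manin}
Let $f\in\mathcal B_k$ and let $s$ be critical. There exist $\omega_1,\omega_2\in\C$ such that, for every fraction $a/q$,
$$
q^{s-1}L^*(f,s;a/q)\in\mathcal O_f\,\omega_1+\mathcal O_f\,\omega_2.
$$
\end{theorem}

Diamantis and O'Sullivan \cite{DO1} construct kernels for (\ref{lstar}) at every $s\in\C$. They use them to extend an inner product formula of Kohnen and Zagier \cite{KZ} and to reprove Manin's theorem for $\mu=0$. They suggest that some weaker Periods Theorem might hold outside the critical strip, and they propose the study of derivatives. In \cite{DO2} they place $L^*(f,s;0)$, divided by a period, in a field generated by $K_f$ and the coefficients of a double Eisenstein series. This does not determine the size of that field.

At non-critical integers the values are regulators, by work of Beilinson and Deninger--Scholl, and hence are periods in the sense of Kontsevich and Zagier \cite[\S 3.4]{KoZ}. One expects that no finite list of periods accounts for all the twists.

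\subsection{Statement of main results}
To allow for weak forms of Theorem \ref{manin}, we admit any finite list of complex numbers as periods, together with coefficients of very large size. For $\omega\in\C^D$ and $\xi\in\C$, let $H_\omega(\xi)$ be the least $H$ for which
\begin{equation}\label{height}
n\,\xi=u\cdot\omega \qquad\text{with}\quad n\in\Z,\quad 1\lqs n\lqs H,\quad u\in\Z^D,\quad |u|\lqs H.
\end{equation}
Here $u\cdot\omega=u_1\omega_1+\dots+u_D\omega_D$ and $|u|$ is the maximum norm. If $\xi$ is not in the rational span of the entries of $\omega$, set $H_\omega(\xi)=\infty$. Coefficients in a fixed number field are covered by lengthening $\omega$, as are polynomials of bounded degree in finitely many periods. Fractions are always in lowest terms.

\begin{theorem}\label{converse}
Let $f\in\mathcal B_k$, $s\in\C$ and $j\in\Z_{\gqs0}$, and put $\xi(\mu):=\frac{\partial^j}{\partial s^j}L^*(f,s;\mu)$. The following are equivalent.
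\begin{enumerate}
\item The point $s$ is critical and $j=0$.
\item There exist $\omega$ and $A$ with $H_\omega(\xi(a/q))\lqs q^A$ for all $a/q\in(0,1)$.
\item There exists $\omega$ such that $H_\omega(\xi(a/q))$ is finite for all $a/q\in(0,1)$ and is at most $e^{o(q^2)}$ as $q\to\infty$.
\end{enumerate}
\end{theorem}

The essential case is that of non-critical integers. There we prove a stronger statement, which needs no Hecke operators and is uniform in the periods. Let $\F_Q$ be the set of fractions in $(0,1)$ with denominator at most $Q$, so that $\#\F_Q\sim 3Q^2/\pi^2$.

\begin{theorem}\label{main}
Let $0\ne f\in S_k(\G)$ and let $s$ be an integer with $s\lqs0$ or $s\gqs k$. For all $D\gqs1$ and $\delta>0$ there exist $\ee>0$ and $Q_0$ such that
$$
\#\Bigl\{\mu\in\F_Q \ : \ H_\omega\bigl(L^*(f,s;\mu)\bigr)\lqs e^{\ee Q^2}\Bigr\}\lqs\delta Q^2
$$
for every $Q\gqs Q_0$ and every $\omega\in\C^D$.
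\end{theorem}

Because of the uniformity, $\omega$ may contain other twisted values. We deduce in Corollary \ref{tuples} that almost all $r$-tuples of non-critical values satisfy no linear relation with integer coefficients up to $e^{o(Q^2)}$. We may also take for $f$ a non-zero period kernel $R_n$ of \cite{KZ}. Then $L^*(f,s;\mu)$ is the inner product of two of the kernels in \cite{DO1}, so Theorem \ref{main} limits the shape of any extension of the Kohnen--Zagier formula to non-critical twists.

The remaining cases are easier, and the conclusion involves no heights.

\begin{theorem}\label{other}
Let $f\in\mathcal B_k$. If $s\in\C\setminus\Z$ and $j\gqs 0$, or if $s\in\Z$ and $j\gqs1$, then the numbers $\frac{\partial^j}{\partial s^j}L^*(f,s;\mu)$ with $\mu\in\Q$ span a $\Q$-vector space of infinite dimension.
\end{theorem}

\vskip 3mm
Theorem \ref{main} comes from a general result on values of analytic functions. Call a function that is holomorphic on a connected open set {\it many-valued} if it can be continued along two paths to the same disc, giving two different functions there.

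\begin{theorem}\label{dioph}
Let $I\subset\R$ be a compact interval, and let $\psi$ be holomorphic on a connected neighborhood of $I$ and many-valued. For all $D\gqs1$ and $\delta>0$ there exist $\ee>0$ and $Q_0$ such that
$$
\#\Bigl\{a/q\in I \ : \ q\lqs Q,\ \ H_\omega\bigl(\psi(a/q)\bigr)\lqs e^{\ee Q^2}\Bigr\}\lqs\delta Q^2
$$
for every $Q\gqs Q_0$ and every $\omega\in\C^D$.
\end{theorem}

The function $\mu\mapsto L^*(f,s;\mu)$ is not itself analytic. We show in section \ref{secpsi} that, at a non-critical integer, a finite combination of its $\G$-translates is the restriction of a many-valued function. For $s=0$ this is a Cauchy integral of $f$, closely related to the mock period functions of Bringmann, Diamantis and Raum \cite{BDR}. That such combinations gain regularity is the theme of Zagier's quantum modular forms \cite{Za}; see \cite{BDL} for central values of additive twists.

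Theorem \ref{dioph} is proved in section \ref{secdioph}. It is in the tradition of P\'olya's theorem on integer-valued functions \cite{Po} and of the counting method of Bombieri and Pila \cite{BP}, and it uses an auxiliary function in the manner of Gelfond and Schneider. Since $\omega$ is arbitrary, no Liouville inequality is available. Lemma \ref{gap} takes its place.

\vskip 3mm
At non-critical integers these results fall short of what is expected. We do not remove the bound on the heights, and so we do not prove that any individual value is irrational or that the span has infinite dimension. For Hurwitz zeta values, lower bounds for the dimension without such a restriction are known; see \cite{Li}. An appendix to that paper derives the full Chowla--Milnor conjecture from an external result on Dirichlet $L$-values. No conjecture or announced result on periods is used here.

\section{Twisted values at non-critical integers}\label{secpsi}
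\subsection{The functional equation}
Let $\mu=a/q\in(0,1)$. Choose $\g=\left(\begin{smallmatrix}a&b\\q&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $-q<d<0$ and put $\mu':=-d/q$. Then $\g(\mu'+i/(q^2y))=\mu+iy$, and substituting in (\ref{lstar}) gives
\begin{equation}\label{fe}
L^*(f,s;\mu)=i^kq^{k-2s}L^*(f|_k\g,\,k-s;\,\mu').
\end{equation}
The map $\mu\mapsto\mu'$ permutes $\F_Q$. The form $f|_k\g$ runs through a finite set of non-zero cusp forms for conjugates of $\G$. For an integer $s\gqs k$, (\ref{fe}) shows that
$$
H_{i^{-k}\omega}\bigl(L^*(f|_k\g,k-s;\mu')\bigr)\lqs Q^{2s-k}H_\omega\bigl(L^*(f,s;\mu)\bigr)\qquad(\mu\in\F_Q).
$$
It is therefore enough to prove Theorem \ref{main} for $s\lqs0$.

\subsection{A many-valued function}
Fix an integer $s\lqs 0$ and set
\begin{equation}\label{mn}
m:=1-s,\qquad n:=k-s,
\end{equation}
so that $m,n\gqs1$. For $x\in\Q$ define
\begin{equation}\label{jdef}
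J(x):=\int_x^{x+i\infty}\frac{f(z)}{(z-x)^m}\,dz=i^{1-m}L^*(f,s;x).
\end{equation}
Take $\g_0,\dots,\g_n\in\G$ such that the cusps $r_j:=\g_j^{-1}\infty$ are distinct. Let $(c_j,d_j)$ be the bottom row of $\g_j$ and put $\ell_j(z):=c_jz+d_j$. The $n+1$ polynomials $\ell_j^{\,n-1}$ lie in a space of dimension $n$. Hence there are integers $e_0,\dots,e_n$, not all zero, with
\begin{equation}\label{rel}
\sum_{j=0}^n e_j\,\ell_j(z)^{n-1}=0.
\end{equation}
Let $\Sigma$ be the closure in $\C$ of the union of the geodesic rays from $i$ to $r_0,\dots,r_n$. Integrating along these rays, define
\begin{equation}\label{psidef}
\psi(x):=\sum_{j=0}^n e_j\int_i^{r_j}\frac{f(z)\,\ell_j(z)^{n-1}}{(z-x)^m}\,dz\qquad(x\in\C\setminus\Sigma).
\end{equation}

\begin{prop}\label{psi}
The set $\C\setminus\Sigma$ is connected, and $\psi$ is holomorphic there and many-valued. For rational $x\ne r_0,\dots,r_n$,
\begin{equation}\label{psisum}
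\psi(x)=i^{1-m}\sum_{j=0}^n\frac{e_j}{\ell_j(x)^m}\,L^*(f,s;\g_jx).
\end{equation}
\end{prop}
\begin{proof}
The integrals converge locally uniformly because $f$ decays exponentially at each cusp. Each component of $\H\setminus\Sigma$ is joined to the lower half-plane through an open interval of $\R$, so $\C\setminus\Sigma$ is connected.

Replace $z$ by $\g_jz$ in the integral for $J(\g_jx)$. We have
$$
f(\g_jz)=\ell_j(z)^kf(z),\qquad \g_jz-\g_jx=\frac{z-x}{\ell_j(z)\ell_j(x)},\qquad d(\g_jz)=\frac{dz}{\ell_j(z)^2}
$$
and $k+m-2=n-1$. Therefore
$$
\frac{J(\g_jx)}{\ell_j(x)^m}=\int_x^{r_j}\frac{f(z)\,\ell_j(z)^{n-1}}{(z-x)^m}\,dz
=\left(\int_x^{i}+\int_i^{r_j}\right)\frac{f(z)\,\ell_j(z)^{n-1}}{(z-x)^m}\,dz.
$$
All paths are geodesics, and the decay of $f$ at $x$ and $r_j$ justifies the deformation. Multiply by $e_j$ and sum. The integrals from $x$ to $i$ cancel by (\ref{rel}), which gives (\ref{psisum}).

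Now choose $j$ with $e_j\ne0$. Let $E\subset\H$ be a small disc, centered at an interior point of the $j$th ray, whose closure meets no other ray. Push the path of integration off $E$, first to one side and then to the other. This produces two holomorphic functions on $E$, each agreeing with $\psi$ on one component of $E\setminus\Sigma$. By the residue theorem their difference is
$$
\pm\frac{2\pi i\,e_j}{(m-1)!}\,\frac{d^{m-1}}{dx^{m-1}}\Bigl(f(x)\,\ell_j(x)^{n-1}\Bigr).
$$
The function $f\ell_j^{\,n-1}$ is non-zero and tends to $0$ at $i\infty$, so it is not a polynomial. Thus the two continuations differ.
\end{proof}

\noindent
{\bf Remark.} At a critical $s$ we would have $m\lqs0$, and (\ref{psidef}) would be a polynomial in $x$. This is where the argument distinguishes the critical integers.

\section{Values of many-valued functions}\label{secdioph}
\subsection{Two lemmas}
By subdividing $I$, it suffices to prove Theorem \ref{dioph} in the following situation. We have $I=[x_0-\rho,x_0+\rho]$ with $0<\rho\lqs1/2$, and $\psi$ is holomorphic near $\Delta_6$, where
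$$
\Delta_r:=\{x\in\C:|x-x_0|\lqs r\rho\}.
$$
Write $\|G\|$ for the maximum of $|G|$ on $\Delta_1$. We use the standard fact that multiplying the radius of a disc by $r\gqs1$ multiplies the maximum of a polynomial of degree $N$ by at most $r^N$.

\begin{lemma}\label{zero}
There is a constant $C_1\gqs1$, depending only on $\psi$ and $I$, such that
$$
\|P\psi+R\|\gqs C_1^{-N}\|P\|
$$
for all $N\gqs1$ and all $P,R\in\C[x]$ of degree at most $N$.
\end{lemma}
\begin{proof}
Fix two continuations $\psi_1,\psi_2$ of $\psi$, and a small closed disc $E$ near which both are holomorphic and $\psi_1-\psi_2$ has no zero. Put $G:=P\psi+R$. We may assume that $\|P\|=1$ and $\|G\|\lqs1$. Then $\|R\|\lqs1+\|\psi\|$, so $|P|$ and $|R|$ are at most $e^{O(N)}$ on any fixed compact set. Hence $G$ continues along the same two fixed chains of discs as $\psi$, with the bound $e^{O(N)}$.

Apply the three circles theorem repeatedly along these chains. We obtain a fixed $\theta>0$ such that
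$$
|P\psi_1+R|,\ |P\psi_2+R|\ \lqs\ e^{O(N)}\|G\|^\theta\qquad\text{on }E.
$$
Subtracting shows that $|P|\lqs e^{O(N)}\|G\|^\theta$ on $E$. Since $P$ is a polynomial of degree at most $N$, a bound of the same form holds on $\Delta_1$. Thus $1\lqs e^{O(N)}\|G\|^\theta$.
\end{proof}

The next lemma provides a level at which every small linear form is forced to be much smaller.

\begin{lemma}\label{gap}
Let $\omega\in\C^D$, $X\gqs1$ and $\tau_0>\tau_1>\dots>\tau_{D+1}>0$. There exists $t$ with $0\lqs t\lqs D$ such that, for all $u\in\Z^D$ with $|u|\lqs X$,
$$
|u\cdot\omega|\lqs\tau_t\quad\implies\quad|u\cdot\omega|\lqs(D+1)!\,X^D\,\tau_{t+1}.
$$
\end{lemma}
\begin{proof}
Let $V_t\subseteq\Q^D$ be spanned by the $u\in\Z^D$ with $|u|\lqs X$ and $|u\cdot\omega|\lqs\tau_t$. These $D+2$ spaces form a decreasing chain, so $V_t=V_{t+1}$ for some $t$. Choose a basis of $V_{t+1}$ from among its defining vectors. By Cramer's rule, any $u\in V_t$ with $|u|\lqs X$ has coordinates at most $D!\,X^D$ in this basis. The bound follows.
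\end{proof}

\subsection{Proof of Theorem \ref{dioph}}
We may assume $\delta\lqs1$. Put $C_2:=48(1+\max_{\Delta_6}|\psi|)$, fix a positive integer $B$ with
\begin{equation}\label{bdef}
2^B>3C_1C_2,
\end{equation}
and set $K:=8D(B+1)$. Let $\eta\in(0,1/2)$ be small and let $Q$ be large in terms of $\eta$. Define
$$
\ee:=\delta\eta/8,\qquad T:=\lfloor\delta\eta Q^2/4\rfloor,\qquad M_0:=\lfloor T/K^{D+1}\rfloor.
$$
For large $Q$ we have $\ee Q^2\lqs T$, $\eta Q^2\lqs 8T/\delta$ and $Q^2\lqs e^T$.

Implied constants in this proof depend on $\psi$, $I$, $D$ and $\delta$, but not on $\eta$, $Q$ or $\omega$. Note that $T=O(M_0)$. We may therefore choose $\eta$ so small that each of the finitely many factors $e^{O(T)}$ occurring below satisfies
\begin{equation}\label{absorb}
e^{O(T)}\lqs\eta^{-M_0/2}.
\end{equation}

Suppose, for some $\omega$, that the set in Theorem \ref{dioph} has more than $\delta Q^2$ elements. Since $I$ is covered by at most $2/\eta$ intervals of length $\eta$, one of them contains $2T$ distinct elements
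$$
x_1,\dots,x_T,\qquad y_1,\dots,y_T.
$$
For each such point $x$ write
$$
n(x)\psi(x)=u(x)\cdot\omega,\qquad 1\lqs n(x)\lqs e^T,\quad |u(x)|\lqs e^T.
$$

We need two facts about these points. First, two of them, $a/q$ and $a'/q'$, satisfy $1\lqs|aq'-a'q|\lqs8T/\delta$. Let $\Lambda$ be the least common multiple of the positive integers up to $8T/\delta$. Chebyshev's estimate gives $\Lambda\lqs e^{O(T)}$, and so
\begin{equation}\label{lcm}
\frac{\Lambda}{x_l-y_j}\in\Z,\qquad \left|\frac{\Lambda}{x_l-y_j}\right|\lqs\Lambda Q^2\lqs e^{O(T)}.
\end{equation}
Second, the points are real and at least $Q^{-2}\gqs\delta\eta/(8T)$ apart. Let $Z$ consist of at most $T$ of them, and let $z\in Z$ have $\alpha$ elements of $Z$ to its left and $\beta$ to its right. With the inequality $\alpha!\gqs T^\alpha e^{-T}$ we find
\begin{equation}\label{spacing}
\prod_{z'\in Z,\ z'\ne z}|z-z'|\ \gqs\ \left(\frac{\delta\eta}{8T}\right)^{\alpha+\beta}\alpha!\,\beta!\ \gqs\ e^{-O(T)}\eta^{\#Z}.
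\end{equation}

\subsubsection{The auxiliary function}
For $1\lqs l,j\lqs T$ set
$$
A_{lj}:=\frac{\Lambda}{x_l-y_j}\Bigl(n(y_j)u(x_l)-n(x_l)u(y_j)\Bigr)\in\Z^D.
$$
By (\ref{lcm}) there is a number $A$ with $1\lqs A\lqs e^{O(T)}$ and $|A_{lj}|\lqs A$ for all $l,j$. Apply Lemma \ref{gap} with
$$
X:=T^2A^2,\qquad \tau_t:=\eta^{K^tM_0/2}.
$$
With the index $t$ that it provides, put
$$
M:=K^tM_0,\qquad N:=2DM,\qquad L:=BN.
$$
Then $M\lqs N\lqs L\lqs KM\lqs T$.

The conditions $\sum_{j\lqs N}p_jA_{lj}=0$ for $1\lqs l\lqs M$ are $DM$ linear equations in $2DM$ unknowns. By Siegel's lemma they have a non-zero integer solution with $|p_j|\lqs NA$. Define
$$
F(x):=\sum_{j=1}^Np_j\,n(y_j)\,\frac{\psi(x)-\psi(y_j)}{x-y_j},\qquad U_l:=\sum_{j=1}^Np_jA_{lj}.
$$
Then
\begin{equation}\label{ful}
\Lambda\,n(x_l)F(x_l)=U_l\cdot\omega,\qquad U_l\in\Z^D,\quad |U_l|\lqs X\qquad(1\lqs l\lqs T).
\end{equation}
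In particular $F$ vanishes at $x_1,\dots,x_M$. It is holomorphic near $\Delta_6$. Each difference quotient is bounded on $\Delta_6$ by the maximum of $|\psi'|$, so $|F|\lqs e^{O(T)}$ there.

\subsubsection{Extrapolation}
Apply the maximum principle to $F(x)/\prod_{l\lqs M}(x-x_l)$ on $\Delta_6$. For every $l\lqs T$ this gives
$$
|F(x_l)|\lqs e^{O(T)}\bigl(\eta/(5\rho)\bigr)^M.
$$
Hence, by (\ref{ful}) and (\ref{absorb}),
$$
|U_l\cdot\omega|\lqs e^{O(T)}\eta^M\lqs\eta^{M/2}=\tau_t.
$$
Lemma \ref{gap} improves this to $|U_l\cdot\omega|\lqs e^{O(T)}\tau_{t+1}$. Since $KM/2=2(B+1)N$, we conclude from (\ref{ful}) that
\begin{equation}\label{tiny}
|F(x_l)|\lqs e^{O(T)}\eta^{2(B+1)N}\qquad(1\lqs l\lqs T).
\end{equation}

\subsubsection{The contradiction}
Put
$$
W(x):=\prod_{j=1}^N(x-y_j),\qquad P(x):=W(x)\sum_{j=1}^N\frac{p_j\,n(y_j)}{x-y_j},\qquad G:=WF.
$$
Then $G=P\psi+R$, where $P$ and $R$ are polynomials of degree less than $N$. We have $P(y_j)=p_jn(y_j)W'(y_j)$ and some $p_j$ is non-zero, so (\ref{spacing}) gives
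\begin{equation}\label{plower}
\|P\|\gqs e^{-O(T)}\eta^N.
\end{equation}

For $x\in\Delta_5$, Cauchy's formula shows that
$$
G(x)=\frac{W(x)}{2\pi i}\int_{\partial\Delta_6}\frac{P(z)\psi(z)}{W(z)(z-x)}\,dz.
$$
Here $|W(x)/W(z)|\lqs(6/5)^N$, $|P(z)|\lqs6^N\|P\|$ and $|z-x|\gqs\rho$. It follows that
\begin{equation}\label{gupper}
|G|\lqs C_2^N\|P\|\qquad\text{on }\Delta_5.
\end{equation}

Let $Y$ be the polynomial of degree less than $L$ that agrees with $G$ at $x_1,\dots,x_L$. Since $|W(x_l)|\lqs1$, the values $G(x_l)$ satisfy the bound (\ref{tiny}). Use Lagrange's formula with (\ref{spacing}), and then (\ref{plower}) and (\ref{absorb}). On $\Delta_5$ we obtain
\begin{equation}\label{yupper}
|Y|\lqs e^{O(T)}\eta^{2(B+1)N-L}\lqs e^{O(T)}\eta^{(B+1)N}\|P\|\lqs\eta^{L}\|P\|\lqs2^{-L}\|P\|.
\end{equation}

The function $G-Y$ vanishes at $x_1,\dots,x_L$. Each $|x-x_l|$ is at most $2\rho$ on $\Delta_1$ and at least $4\rho$ on $\partial\Delta_5$. The maximum principle, with (\ref{gupper}) and (\ref{yupper}), gives $\|G-Y\|\lqs2^{-L}(C_2^N+1)\|P\|$. Therefore, by (\ref{bdef}),
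$$
\|P\psi+R\|\lqs2^{-L}(C_2^N+2)\|P\|\lqs\left(\frac{3C_2}{2^B}\right)^N\|P\|<C_1^{-N}\|P\|.
$$
This contradicts Lemma \ref{zero}, and Theorem \ref{dioph} is proved. \qed

\vskip 3mm
\noindent
{\bf Remark.} The exponent $2$ in Theorem \ref{dioph} cannot be increased. List the rationals $z_1,z_2,\dots$ of $I$ by increasing denominator, so that $\nu\ll q^2$ when $z_\nu$ has denominator $q$. Add to $\psi$ an entire function $\sum_\nu b_\nu\prod_{l<\nu}(x-z_l)$ with $|b_\nu|\lqs1/\nu!$. The sum is still many-valued. The $b_\nu$ may be chosen in turn so that its value at $z_\nu$ lies in $(\nu!\,q^{2\nu})^{-1}\Z[i]$. For $\omega=(1,i)$ this value has height $e^{O(q^2\log 2q)}$.

\section{Applications of Theorem \ref{dioph}}
\subsection{Configurations of fractions}
Formula (\ref{psisum}) involves $n+1$ twisted values at once. The next lemma shows that any set of fractions of positive density contains many configurations of the required kind.

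\begin{lemma}\label{config}
Let $n\gqs1$ and $\delta>0$. There exist a finite set $S\subset\G$ and $\delta'>0$ with the following property. Suppose $Q$ is large and $\mathcal A\subseteq\F_Q$ has more than $\delta Q^2$ elements. Then there are $\g_0,\dots,\g_n\in S$, with the cusps $\g_j^{-1}\infty$ distinct, such that
$$
\#\bigl\{x\in\F_{2Q} \ : \ \g_0x,\dots,\g_nx\in\mathcal A\bigr\}\gqs\delta'Q^2.
$$
\end{lemma}
\begin{proof}
Let $\G$ act linearly on column vectors, and let $\mathcal T$ be the triangle $0<v_1<v_2<2$ in $\R^2$. Identify $a/q\in\mathcal A$ with the primitive vector $(a,q)\in Q\mathcal T$.

By Hedlund's theorem \cite{He}, the $\G$-orbit of every vector of irrational slope is dense in $\R^2$. So almost every $v\in\mathcal T$ satisfies $\g^{-1}v\in\mathcal T$ for infinitely many $\g\in\G$. We can thus choose a finite set $S$ for which
$$
\Bigl\{v\in\mathcal T \ : \ \#\{\g\in S:\g^{-1}v\in\mathcal T\}<4(n+1)/\delta\Bigr\}
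$$
has area less than $\delta/4$. The boundary of this set lies in finitely many line segments. For large $Q$ it therefore contains at most $\delta Q^2/2$ points of $Q^{-1}\Z^2$.

It follows that there are at least $2(n+1)Q^2$ pairs $(w,\g)$ with $w\in Q\mathcal T\cap\Z^2$, $\g\in S$ and $\g w\in\mathcal A$. There are fewer than $2Q^2$ possible $w$, and those occurring in at most $n$ pairs account for at most $2nQ^2$ pairs. So at least $2Q^2/\#S$ vectors $w$ occur in $n+1$ or more pairs. A proportion at least $2^{-\#S}$ of them share the same distinct elements $\g_0,\dots,\g_n$. These $w$ are primitive and give distinct fractions $x=w_1/w_2\in\F_{2Q}$.

Finally, suppose $\g_j^{-1}\infty=\g_l^{-1}\infty$. Then $\g_l\g_j^{-1}=\pm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ maps a point of $Q\mathcal T$ into $Q\mathcal T$. This forces it to be the identity, so $j=l$.
\end{proof}

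\subsection{Proof of Theorem \ref{main}}
\begin{proof}
As shown in section \ref{secpsi}, we may take $s\lqs0$. Define $m,n$ by (\ref{mn}), and let $S$ and $\delta'$ be given by Lemma \ref{config}. For each tuple $\g_0,\dots,\g_n$ in $S$ with distinct cusps $r_j$, fix integers $e_j$ as in (\ref{rel}). This gives a finite list of functions $\psi$, independent of $Q$ and $\omega$.

Suppose that the set $\mathcal A$ counted in Theorem \ref{main} has more than $\delta Q^2$ elements, and take the tuple supplied by Lemma \ref{config}. Let $x=w_1/w_2$ be one of the fractions counted there. Then $\ell_j(x)=\pm q_j/w_2$, where $q_j\lqs Q$ is the denominator of $\g_jx$. Clearing denominators in (\ref{psisum}), we find for large $Q$ that
\begin{equation}\label{psiheight}
H_{i^{1-m}\omega}\bigl(\psi(x)\bigr)\lqs Q^{O(1)}e^{(n+1)\ee Q^2}\lqs e^{(n+2)\ee Q^2}.
\end{equation}

An interval of length $\lambda$ contains at most $4\lambda Q^2+1$ elements of $\F_{2Q}$. Remove from $[0,1]$ an open interval of length $\delta'/(16(n+1))$ about each finite $r_j$. What remains is a finite union of compact intervals in $\C\setminus\Sigma$. It contains at least $\delta'Q^2/2$ fractions of denominator at most $2Q$ that satisfy (\ref{psiheight}).

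By Proposition \ref{psi}, $\psi$ is many-valued. This contradicts Theorem \ref{dioph} once $\ee$ is small enough and $Q$ is large enough. The thresholds do not depend on $\omega$, and we may take them to work for every $\psi$ in our finite list.
\end{proof}

\subsection{Linear relations among twisted values}
\begin{cor}\label{tuples}
Let $f$ and $s$ be as in Theorem \ref{main}, and let $r,D\gqs1$ and $\delta>0$. There exists $\ee>0$ such that the following holds for all large $Q$ and all $\omega\in\C^D$. For all but at most $\delta Q^{2r}$ tuples $(\mu_1,\dots,\mu_r)\in\F_Q^{\,r}$, there is no relation
$$
b_1L^*(f,s;\mu_1)+\dots+b_rL^*(f,s;\mu_r)=u\cdot\omega
$$
with $0\ne b\in\Z^r$, $u\in\Z^D$ and $|b|,|u|\lqs e^{\ee Q^2}$.
\end{cor}
\begin{proof}
Fix an index $l$ and the fractions $\mu_j$ for $j\ne l$. Let $\omega'\in\C^{D+r-1}$ consist of $\omega$ and the corresponding $r-1$ twisted values. A relation with $b_l\ne0$ gives $H_{\omega'}(L^*(f,s;\mu_l))\lqs e^{\ee Q^2}$. By Theorem \ref{main}, applied with $D+r-1$ and $\delta/r$, this holds for at most $\delta Q^2/r$ choices of $\mu_l$. Now sum over $l$ and the other $\mu_j$, using $\#\F_Q\lqs Q^2$.
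\end{proof}

\section{General arguments and derivatives}
\subsection{Hecke operators}
In this section $f\in\mathcal B_k$. Fix $s\in\C$. By Rohrlich's theorem \cite{Ro}, some twist of $f$ by a primitive Dirichlet character has a completed $L$-function that does not vanish at $s$. Hence we may fix $\mu=a/q$ with
\begin{equation}\label{nonzero}
L^*(f,s;\mu)\ne0.
\end{equation}
Let $\mathcal P$ be the set of primes $p\equiv1\bmod q$. For square-free $n$ with all prime factors in $\mathcal P$, put
$$
E_n(w):=\prod_{p\mid n}\bigl(a_f(p)\,p^{1-w}-p^{k-2w}\bigr).
$$

\begin{lemma}\label{hecke}
For these $n$ and all $w\in\C$,
$$
\sum_{b=0}^{n-1}L^*\Bigl(f,w;\frac{\mu+b}{n}\Bigr)=E_n(w)\,L^*(f,w;\mu).
$$
\end{lemma}
\begin{proof}
For $\operatorname{Re}(w)$ large the left side equals
$$
(2\pi)^{-w}\G(w)\,n^{1-w}\sum_{l=1}^\infty \frac{a_f(nl)e^{2\pi il\mu}}{l^{w}}.
$$
Insert the Hecke relation $a_f(nl)=\sum_{d\mid(n,l)}(-1)^{\nu(d)}d^{k-1}a_f(n/d)a_f(l/d)$, where $\nu(d)$ counts the prime factors of $d$. Since $d\mu\equiv\mu\bmod1$, the sum factors as stated. The identity extends to all $w$ by analytic continuation.
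\end{proof}

\begin{lemma}\label{primes}
Let $\mathfrak l$ be a prime of $K_f$ above a rational prime $\ell\nmid2q$. Each of the congruences $a_f(p)\equiv2$ and $a_f(p)\equiv0$ modulo $\mathfrak l$ holds for infinitely many $p\in\mathcal P$.
\end{lemma}
\begin{proof}
Deligne's representation modulo $\mathfrak l$ is two-dimensional, odd and unramified outside $\ell$, with trace $a_f(p)$ at a Frobenius element for $p\ne\ell$ \cite{De}. The field it cuts out meets $\Q(e^{2\pi i/q})$ in a field unramified at every prime, hence in $\Q$. The identity has trace $2$ and complex conjugation has trace $0$. Apply the Chebotarev density theorem to the compositum.
\end{proof}

We also use two classical transcendence results; see \cite{Wa}. By the six exponentials theorem, if $p^s$ is algebraic for three primes $p$ then $s\in\Q$. By Baker's theorem, the logarithms of the primes are linearly independent over $\overline\Q$.

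\begin{lemma}\label{deriv}
We have $E_p'(s)\ne0$ for infinitely many $p\in\mathcal P$.
\end{lemma}
\begin{proof}
Differentiating gives
\begin{equation}\label{eprime}
E_p'(s)=\bigl(2p^{k-2s}-a_f(p)p^{1-s}\bigr)\log p.
\end{equation}
If the lemma fails, then $a_f(p)=2p^{k-1-s}$ for all large $p\in\mathcal P$. It follows that $s\in\Q$, and so these $a_f(p)$ are prime to $\mathfrak l$. This contradicts Lemma \ref{primes}.
\end{proof}

\subsection{Proof of Theorem \ref{other}}
\begin{proof}
Suppose that the $j$th derivatives at $s$ of all the twists lie in a finite-dimensional $\Q$-vector space $V$. We show that $s\in\Z$ and $j=0$.

Let $\mathcal R:=\C[t]/(t^{j+1})$. Write $E_n$ and $\mathcal L$ for the images in $\mathcal R$ of $E_n(s+t)$ and $L^*(f,s+t;\mu)$. By (\ref{nonzero}), $\mathcal L$ is a unit. For $g\in\mathcal R$ let $\phi(g)$ be the coefficient of $t^j$ in $g\mathcal L$. The pairing $(g,h)\mapsto\phi(gh)$ is non-degenerate, and $\phi(E_n)\in V$ by Lemma \ref{hecke}.

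Choose distinct primes $p_1,\dots,p_j$ as in Lemma \ref{deriv}. For $0\lqs r\lqs j$, the product $\prod_{l\lqs r}(E_{p_l}-E_{p_l}(s))$ has order exactly $r$ in $t$. Hence the $E_d$ with $d\mid p_1\cdots p_j$ span $\mathcal R$ over $\C$.

Let $\mathcal W_y\subset\mathcal R$ be the rational span of those $E_n$ for which $n$ has no prime factor up to $y$. For $y\gqs p_1\cdots p_j$, the map $g\mapsto(\phi(E_dg))_d$ embeds $\mathcal W_y$ in a finite power of $V$. So the $\mathcal W_y$ are eventually finite-dimensional. They decrease with $y$, and therefore equal a fixed space $\mathcal W$ for large $y$.

The space $\mathcal W$ contains $1$. It is closed under multiplication, because a second factor can always be expressed using primes larger than those in the first. Its image under $t\mapsto0$ is thus a number field. Let $K$ be the compositum of this field with $K_f$. For all large $p\in\mathcal P$,
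\begin{equation}\label{ink}
a_f(p)\,p^{1-s}-p^{k-2s}\in K.
\end{equation}

It follows that $p^{-s}$ has degree at most $2$ over $K$, so $s$ is rational. Let $e$ be its denominator. If $p$ is unramified in $K$, then $p^{-s}$ has degree $e$ over $K$ by Eisenstein's criterion. Hence $e\lqs2$. If $e=2$ then $p^{k-2s}\in\Q$ and $p^{1-s}\notin K$, so (\ref{ink}) forces $a_f(p)=0$ for all large $p\in\mathcal P$. This contradicts Lemma \ref{primes}. Therefore $s\in\Z$.

If $j\gqs1$, the numbers $E_p'(s)$ for large $p\in\mathcal P$ are coefficients of $t$ in elements of $\mathcal W$, so their rational span has finite dimension. By (\ref{eprime}) and Lemma \ref{deriv}, infinitely many of them are non-zero algebraic multiples of $\log p$. This contradicts Baker's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
\begin{proof}
Assume (i) and let $a/q\in(0,1)$. Then
$$
i^sq^{s-1}L^*(f,s;a/q)=\int_{a/q}^{i\infty}f(z)(qz-a)^{s-1}\,dz.
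$$
As in \cite{Ma}, the convergents of $a/q$ break the path into $O(\log q)$ paths from $\g0$ to $\g\infty$, where each $\g=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ has entries at most $q$ in absolute value. Such a path contributes
$$
\int_0^{i\infty}f(z)\bigl(q(\alpha z+\beta)-a(cz+d)\bigr)^{s-1}(cz+d)^{k-1-s}\,dz.
$$
The factor multiplying $f$ is a polynomial of degree at most $k-2$ with integer coefficients of size $q^{O(1)}$. So (ii) holds with $\omega$ consisting of the numbers $i^{-s}\int_0^{i\infty}f(z)z^l\,dz$ for $0\lqs l\lqs k-2$.

Clearly (ii) implies (iii).

Assume (iii). As $\xi(\mu)$ has period $1$, its values span a finite-dimensional space. Theorem \ref{other} then shows that $j=0$ and $s\in\Z$. For every $\ee>0$ and all large $Q$, (iii) gives $H_\omega(\xi(\mu))\lqs e^{\ee Q^2}$ throughout $\F_Q$. Since $3/\pi^2>1/4$, Theorem \ref{main} with $\delta=1/4$ shows that $s$ is critical.
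\end{proof}

\end{document}
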